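\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,esint,hyperref}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}\newcommand{\Hb}{\mathbb H}\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}\newcommand{\F}{\mathcal F}
\renewcommand{\d}{\mathrm d}\newcommand{\vt}{\vartheta}\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\title[Serrin theory with thermal noise]{A Ladyzhenskaya--Prodi--Serrin theory for the incompressible Navier--Stokes--Fourier system with thermal noise}
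\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We develop a scaling-critical theory for the incompressible Navier--Stokes--Fourier system with thermal noise on $\T^3$, valid at every noise intensity. Gess, Sauerbrey and Wu obtained local strong solutions for $H^3$ data with strictly positive temperature, and weak-strong uniqueness relative to $C^1$ solutions. We show that every admissible weak solution whose velocity lies in a Serrin class is strong for positive times. For data in the critical space $H^{1/2}$ with merely non-negative temperature, there is exactly one maximal solution of this kind, and it persists until all Serrin norms of the velocity diverge. For $H^1$ data it is unique among all admissible weak solutions while its temperature stays away from zero. We also construct global weak solutions that conserve energy. The central tool is an interaction Morawetz estimate for the difference of two solutions.
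\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the velocity $u$ and the temperature $\vt\ge0$ of a \emph{fluctuating, heat-conducting, incompressible fluid} on $\T^3=(\R/\mathbb Z)^3$, governed by
\begin{equation}\label{NSF}
\begin{aligned}
\partial_tu&=\nabla\cdot Du-\Pi\nabla\cdot(u\otimes u)-\Pi\nabla\cdot(\sqrt\vt\circ\xi_F),\qquad\nabla\cdot u=0,\\
\partial_t\vt&=\Delta\vt-\nabla\cdot(u\vt)+|Du|^2-\nabla\cdot(\vt\circ\xi_G)-\sqrt\vt\,\nabla u:\circ\,\xi_F.
\end{aligned}
\end{equation}
Here $D$ is the symmetric gradient, $\Pi$ is the Helmholtz projection, and the noises are white in time and correlated in space.

Gess, Sauerbrey and Wu \cite{GSW} studied \eqref{NSF} in the variables $Z=(u,\psi)$, $\psi=\sqrt{2\vt}$, in which the total energy is $\frac12\|Z\|_{L^2}^2$. They constructed global weak martingale solutions obeying an energy inequality (their Theorem 4.1), and local strong solutions for $Z_0\in H^3$ with $\inf\psi_0>0$ (Theorem 5.1). They also proved that weak solutions agree with any solution in $C_tC^1_x$ whose temperature is strictly positive (Theorem 3.1).

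The scaling $Z\mapsto\lambda Z(\lambda^2t,\lambda x)$ preserves the form of the system and the noise intensities. Critical spaces are $H^{1/2}$ for the data and $L^p_tL^r_x$ for the solution, where $(p,r)$ is a \emph{Serrin pair}:
\[
\tfrac2p+\tfrac3r=1,\qquad 3<r\le\infty.
\]
Our main results are as follows. None of them restricts the size of the noise.
\begin{enumerate}[(A)]
\item A weak solution with $L^2$ data and $u\in L^p_tL^r_x$ conserves energy, lies in $L^\infty_tH^1_x\cap L^2_tH^2_x$ for positive times, and carries no defect measure: Theorem \ref{thmA}.
\item For $Z_0\in H^{1/2}$ with $\psi_0\ge0$ there is a unique maximal solution in the Serrin class, with a blow-up criterion involving the velocity alone: Theorem \ref{thmB}.
\item In the weak-strong uniqueness principle, $Z\in C_tC^1_x$ can be replaced by $Z_0\in H^1$ and $u\in L^p_tL^r_x$: Theorem \ref{thmC}.
\item For all $L^2$ data there are global weak solutions satisfying the energy equality at almost every time: Theorem \ref{thmD}.
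\end{enumerate}
In (A) and (B) the temperature may vanish, initially or later. In (C), where the competitor is an arbitrary weak solution, we keep the positivity hypothesis of \cite{GSW} unless the more regular solution is Lipschitz in space. We do not know whether it can be removed in general. We take noise coefficients of class $C^2$, whereas \cite{GSW} requires $C^4$ for strong existence and only $C^1$ for the other two results.

Two difficulties separate these statements from their Navier--Stokes counterparts.
\begin{enumerate}[(i)]
\item The equation for $\psi$ contains $(|\nabla\psi|^2+|Du|^2)/\psi$. This term is singular and homogeneous of degree one, so it is not a perturbation even for small data. We use its monotonicity instead.
\item The dissipation of the relative energy vanishes when the two states are proportional, so it does not control the gradient of their difference. Viscosity does not help directly, because the noise feeds $\nabla\psi$ back into the kinetic energy. We show instead that the energy density of the difference cannot stay concentrated.
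\end{enumerate}

\subsection{The noise and the It\^o formulation}
Fix a stochastic basis satisfying the usual conditions, independent real Brownian motions $\beta_k$, and orthonormal bases $(E_\alpha)$ of the symmetric $3\times3$ matrices and $(\mathrm e_i)$ of $\R^3$. The noises of \cite{GSW} can be written as $\xi_F=\sqrt2\sum f_nE_\alpha\dot\beta_{n,\alpha}$ and $\xi_G=\sum g_n\mathrm e_i\dot\beta_{n,i}$. The following is assumed throughout.

\begin{assumption}
We have $f,g\in C^2(\T^3;\ell^2)$, and the sums $F_1=\sum f_n^2$, $F_2=\sum|\nabla f_n|^2$, $G_1=\sum g_n^2$, $G_2=\sum|\nabla g_n|^2$ do not depend on $x$.
\end{assumption}

Hence $\sum f_n\nabla f_n=0$ and $\sum f_n\Delta f_n=-F_2$, and likewise for $g$. Let $\Hb^s$ be the space of pairs $Z=(u,\psi)\in H^s$ with $\nabla\cdot u=0$, and let $\Hb^s_+$ be the cone $\psi\ge0$. On pairs, $\Pi$ acts on the first component. Put $\DD Z=(Du,\nabla\psi)$, $\A Z=(\frac12\Delta u,\Delta\psi)$ and
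\[
\B_{n,\alpha}Z=-\bigl(\Pi\nabla\cdot(f_n\psi E_\alpha),\,f_nE_\alpha:Du\bigr),\qquad
\B_{n,i}Z=-\bigl(0,\,g_n\partial_i\psi+\tfrac12\psi\partial_ig_n\bigr).
\]
Then $\langle\A Z,Y\rangle=-\int\DD Z\cdot\DD Y$, each $\B_k$ is skew-symmetric in $\Hb^0$, and $\sum_k\|\B_kZ\|_{H^{s-1}}^2\le C\|Z\|_{H^s}^2$ for $s=0,1,2$. From $\sum_\alpha|E_\alpha v|^2=2|v|^2$ one gets $\sum_\alpha E_\alpha:D\Pi\nabla\cdot(\varphi E_\alpha)=\Delta\varphi$. The It\^o correction therefore has constant coefficients:
\[
\CC Z:=\tfrac12\sum_k\B_k^2Z=\Bigl(\tfrac{F_1}4\Delta u,\ \tfrac{F_1+G_1}2\Delta\psi-\bigl(\tfrac{F_2}2+\tfrac{G_2}8\bigr)\psi\Bigr).
\]
Finally, let $Q(s,z)=\sup_m(2m\cdot z-|m|^2s)$. This equals $|z|^2/s$ for $s>0$, vanishes at $(0,0)$, and is infinite elsewhere. The It\^o form of \eqref{NSF} derived in \cite{GSW} is the case $b=u$, $q=Q(\psi,\DD Z)\,\d x\,\d t$ of
\begin{equation}\label{eq}
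Z_t=Z_0+\int_0^t\bigl[(\A+\CC)Z-\Pi(b\cdot\nabla Z)\bigr]\d s+\bigl(0,q([0,t]\times\cdot)\bigr)+\sum_k\int_0^t\B_kZ\,\d\beta_k.
\end{equation}

\subsection{Definition of solutions}
Initial data are deterministic. A \emph{drift} is a progressively measurable divergence-free field, locally integrable in time with values in $L^2$.

\begin{definition}\label{def}
Let $Z_0\in\Hb^0_+$ and let $\tau$ be a stopping time. A \emph{weak solution with drift $b$} on $[0,\tau)$ is an adapted, weakly c\`adl\`ag, $\Hb^0_+$-valued process $Z$, together with an adapted Radon measure $q$ on $[0,\tau)\times\T^3$, such that almost surely:
\begin{enumerate}[(i)]
\item $\nabla Z\in L^1_{\rm loc}([0,\tau)\times\T^3)$ and $q\ge Q(\psi,\DD Z)\,\d x\,\d t$;
\item \eqref{eq} holds in $\Hb^{-3}$ for all $t<\tau$;
\item $\|Z_t\|_{L^2}\le\|Z_0\|_{L^2}$ for all $t<\tau$.
\end{enumerate}
If $b=u$, we call $Z$ a \emph{weak solution}. It is a \emph{Serrin solution} if in addition, for some Serrin pair, $u\in L^p(0,t;L^r)$ for all $t<\tau$ almost surely.
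\end{definition}

Condition (iii) forces $q(\{0\}\times\T^3)=0$. By \cite[Lemma 2.1]{GSW}, the globally admissible weak martingale solutions of that paper have versions which are weak solutions in this sense. Conversely, the bound $\nabla Z\in L^{7/5}_{t,x}$ listed in their definition follows from (i) and (iii) by the interpolation in \cite[Subsection 4.3]{GSW}.

\subsection{Proof strategies}
Each theorem is stated in full at the start of its section.

\smallskip\noindent\textbf{(A) Regularity.} For a prescribed drift, \eqref{eq} is a pathwise contraction in $L^2$. We truncate $Q$ in a way that retains this property and gives a uniform $H^1$ estimate. This produces a regular solution for every Serrin drift. Freezing the drift of a given Serrin solution identifies it with that regular solution.

\smallskip\noindent\textbf{(B) Existence and uniqueness.} Interpolating between the two estimates reaches $H^{1/2}$ data. For uniqueness, let $e$ be the energy density of a difference. Convection pairs $e$ with a function in $L^2_tH^1_x$, so we need to control $e$ in $L^2_tH^{-1}_x$. This norm is dissipated by $-\iint|x-y|e(x)e(y)$. Because of the Helmholtz projection, the It\^o terms have no evident sign. Appendix \ref{app} shows that their sum is favourable.

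\smallskip\noindent\textbf{(C) Weak-strong uniqueness.} A general weak solution has no known local energy balance. We compare it with translates of the regular solution, and absorb the resulting cubic term by a non-concentration property.

\smallskip\noindent\textbf{(D) Energy equality.} Solutions with retarded drift conserve energy exactly and are compact in $L^2_{t,x}$.

\subsection{Comparison to the literature}
\noindent\textbf{Fluid equations.} The closest work is \cite{GSW}. From it we take the variable $\psi$, the relaxed notion of solution and the $L^2$ relative energy, including the sign of its dissipation. The models for (A)--(C) are the theorems of Prodi, Serrin and Ladyzhenskaya \cite{Prodi,Serrin,Lad} and of Fujita and Kato \cite{FK}. Agresti and Veraar \cite{AV} treat stochastic Navier--Stokes equations in critical spaces. For deterministic compressible heat-conducting fluids, weak-strong uniqueness and conditional regularity are proved in \cite{FN,FNS}. Deterministic analogues of (D) are in \cite[Section 3.4]{Lions} and \cite{BFM}.

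\smallskip\noindent\textbf{Methods.} Bies and Cie\'slak \cite{BC} combined the Fisher information of the temperature with mechanical $H^1$ energies in thermoelasticity; see also \cite{BCF}. Inequality \eqref{bernis} is a truncated version of one known from \cite{GST,JM}. Doubling of variables goes back to Kruzhkov \cite{Kru}, the interpolation argument follows Tartar \cite{Tar}, and retarded drifts appear in \cite{CKN}. Interaction Morawetz functionals were introduced for Schr\"odinger equations in \cite{CKSTT}. Their reduction to planes by the Radon transform is due to Planchon and Vega \cite{PV}. In each direction, our estimate resembles the duality estimate of Pierre and Schmitt \cite{PS}. Lemma \ref{rellich} uses the usual spherical harmonics method for Hardy--Rellich inequalities, as in \cite{CF}.

\subsection{Notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\T^3)$, and $\|\cdot\|=\|\cdot\|_2$. A second state is always $Y=(V,\Phi)$. With a standard even mollifier $\eta_\ep\ge0$ supported in $B_\ep$, we set $Y_\ep=\eta_\ep*Y$, $Y^h=Y(\cdot-h)$ and $\fint\cdots=\int\cdots\eta_\ep(h)\,\d h$. The letter $N$ denotes continuous local martingales. For a fixed Serrin pair, $\mathcal S_L$ is the set of drifts with $\int_0^\infty\|b\|_r^p\,\d t\le L$ almost surely. We use the critical norm
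\[
[Z]_T^2=\sup_{0<t\le T}t^{1/2}\|Z\|_{H^1}^2+\int_0^T\bigl(t^{1/2}\|Z\|_{H^2}^2+t^{-1/2}\|Z\|_{H^1}^2\bigr)\d t.
\]
It controls the norms of $L^4_tH^1_x$ and $L^1_tH^2_x$. By Agmon's inequality it also controls that of $L^2_tL^\infty_x$.

\section{Properties of weak solutions}
The relative energy computation of \cite[Section 3]{GSW} needs a $C^1$ solution with positive temperature. Doubling the variables removes both requirements. Define
\[
\D(Z,Y)=\int_{\T^3}\Phi\,Q(\psi,\DD Z)+\psi\,Q(\Phi,\DD Y)-2\,\DD Z\cdot\DD Y\,\d x\ \ge0.
\]

\begin{lemma}[Doubled relative energy]\label{doubling}
Let $Z,Y$ be weak solutions on $[0,\tau)$ with drifts $b,b'$, and suppose $[Y]_t<\infty$ for $t<\tau$. Set
\begin{gather*}
R_\ep=\tfrac12\|Z_0\|^2+\tfrac12\|Y_0\|^2-\langle Z,Y_\ep\rangle\ \ge\ \tfrac12\fint\|Z-Y^h\|^2,\\
\D_\ep=\fint\D(Z,Y^h),\qquad\mathcal T_\ep=\fint\int\bigl((b-b'^h)\cdot\nabla Y^h\bigr)\cdot(Z-Y^h)\,\d x.
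\end{gather*}
Then, on $[0,\tau)$,
\begin{equation}\label{double}
\d R_\ep+\D_\ep\,\d t\le\bigl(-\mathcal T_\ep+C\ep R_\ep^{1/2}\|Y\|_{H^2}+C\ep^2\|Y\|_{H^1}^2\bigr)\d t+\d N_\ep,
\end{equation}
where $\d\langle N_\ep\rangle\le C\ep^2R_\ep\|Y\|_{H^1}^2\,\d t$.
\end{lemma}

\begin{proof}
The bilinear form $\langle Z,Y_\ep\rangle$ is bounded on $\Hb^{-3}$, so It\^o's product rule for c\`adl\`ag semimartingales applies. The measures are integrated against left limits of $\Phi_\ep$ and $\psi_\ep$, which are non-negative. Products of jumps are non-negative too. Together with the terms containing $\A$, these contribute at least $\D_\ep\,\d t$ to $\d\langle Z,Y_\ep\rangle$. Convection contributes $\mathcal T_\ep\,\d t$, since $\int((b-b'^h)\cdot\nabla Y^h)\cdot Y^h=0$.

Let $\B_k^h$ be the operators with translated coefficients. By skew-symmetry, the martingale has integrands $\fint\langle Z-Y^h,(\B_k^h-\B_k)Y^h\rangle$. Its bracket is as claimed because
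\begin{equation}\label{Bh}
\sum_k\|(\B_k^h-\B_k)X\|^2\le C|h|^2\|X\|_{H^1}^2.
\end{equation}
The terms containing $\CC$ and the covariation add up to $\fint\langle Z,\mathcal L_hY^h\rangle\,\d t$, where $\mathcal L_h=\sum_k\B_k(\B_k-\B_k^h)$. With $\tilde f=f-f^h$ and $\tilde g=g-g^h$,
\[
\mathcal L_h(v,\phi)=\sum_n\Bigl(\Pi\nabla\cdot(f_n\tilde f_nDv),\ f_n\Delta(\tilde f_n\phi)+(g_n\nabla+\tfrac12\nabla g_n)\cdot(\tilde g_n\nabla\phi+\tfrac12\phi\nabla\tilde g_n)\Bigr).
\]
All coefficients are $O(|h|)$. For those containing second derivatives, this follows from $\sum f_n\Delta\tilde f_n=-\sum\tilde f_n\Delta f_n^h$ and the same identity for $g$. Hence $|\langle Z-Y^h,\mathcal L_hY^h\rangle|\le C|h|\|Z-Y^h\|\|Y\|_{H^2}$. As $\CC$ commutes with translations, $\sum\|\B_k^hX\|^2=\sum\|\B_kX\|^2$. Therefore $\langle Y^h,\mathcal L_hY^h\rangle=-\frac12\sum\|(\B_k-\B_k^h)Y^h\|^2$, and \eqref{Bh} completes the proof.
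\end{proof}

For a Serrin pair, H\"older's inequality and interpolation give
\begin{equation}\label{conv}
\|b\cdot\nabla Y\|\le C\|b\|_r\|Y\|_{H^1}^{2/p}\|Y\|_{H^2}^{1-2/p},\qquad
\int_0^t\|b\cdot\nabla Y\|\,\d s\le Ct^{1/4}\|b\|_{L^p(0,t;L^r)}[Y]_t.
\end{equation}
For the second bound, write the product of Sobolev norms as $s^{1/p-1/4}$ times a function whose $L^2(0,t)$ norm is at most $[Y]_t$.

\begin{corollary}[Contraction]\label{contraction}
In Lemma \ref{doubling}, suppose that $b$ and $b'$ each lie in a Serrin space on $(0,t)$ for every $t<\tau$. Then
\begin{equation}\label{contr}
\|Z_t-Y_t\|\le\|Z_0-Y_0\|+\int_0^t\|(b-b')\cdot\nabla Y\|\,\d s,\qquad t<\tau.
\end{equation}
Moreover, $\|Y_t\|=\|Y_0\|$ and $Y\in C([0,\tau);\Hb^0)$.
\end{corollary}

\begin{proof}
Let $\ep\to0$ in \eqref{double}. By \eqref{conv} and continuity of translations, $(b-b'^h)\cdot\nabla Y^h\to(b-b')\cdot\nabla Y$ in $L^1_tL^2_x$. Thus
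\[
\tfrac12\|Z_0\|^2+\tfrac12\|Y_0\|^2-\langle Z_t,Y_t\rangle\le\tfrac12\|Z_0-Y_0\|^2+\int_0^t\|(b-b')\cdot\nabla Y\|\,\|Z-Y\|\,\d s.
\]
The left side dominates $\frac12\|Z_t-Y_t\|^2$, which gives \eqref{contr}. The choice $Z=Y$ gives the energy equality, and hence strong right-continuity. Left limits at $t>0$ are strong because $Y$ is bounded in $H^1$ near $t$. Since $V$ has no jumps and $\Phi_t\ge\Phi_{t-}\ge0$, equality of the norms excludes jumps of $\Phi$.
\end{proof}

\section{Regularity in the Serrin class}
\begin{theorem}[Regularity]\label{thmA}
Let $Z$ be a Serrin solution on $[0,\tau)$ with $Z_0\in\Hb_+^0$. Almost surely, $Z\in C([0,\tau);\Hb^0)$, $\|Z_t\|=\|Z_0\|$ for $t<\tau$, and
\[
Z\in L^\infty(s,t;\Hb^1)\cap L^2(s,t;\Hb^2),\qquad0<s<t<\tau.
\]
If $Z_0\in\Hb^1$, one may take $s=0$. Furthermore, $q=Q(\psi,\DD Z)\,\d x\,\d t$, and $(u,\psi^2/2)$ solves the It\^o form of \eqref{NSF} on $(0,\tau)$.
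\end{theorem}

\subsection{A monotone truncation}
Let $Q_M(s,z)=\sup_{|m|\le M}(2m\cdot z-|m|^2s)$. This function is non-negative, convex and globally Lipschitz, and it increases to $Q$ as $M\to\infty$. For $z\ne0$ the maximizer is $m=z/\max\{s,|z|/M\}$. We have
\begin{equation}\label{mono}
(s-s')\bigl(Q_M(s,z)-Q_M(s',z')\bigr)\le|z-z'|^2.
\end{equation}
Indeed, if $s\ge s'$ and $m$ is a maximizer at $(s,z)$, the left side is at most $2(s-s')m\cdot(z-z')-(s-s')^2|m|^2$.

Given $Z_0\in\Hb^0$ and $b\in\mathcal S_L$, let $S_M(Z_0,b)$ denote the solution of \eqref{eq} with datum $\eta_{1/M}*Z_0$, with drift $b_M=b\,1_{\{\|b\|_r\le M\}}$, and with $q$ given by the density
\[
q^M=Q_M(\psi,\nabla\psi)+Q_M(\psi,Du).
\]
No sign is imposed on $\psi$ here.

\begin{lemma}[Uniform estimates]\label{uniform}
The process $Z=S_M(Z_0,b)$ exists uniquely in $L^2(\Omega;C_t\Hb^1\cap L^2_t\Hb^2)$ on every $[0,T]$. Two such processes with the same $M$ satisfy \eqref{contr} for their truncated drifts, and $\|Z_t\|\le\|Z_0\|$. With $C$ depending only on $L$, $p$, an upper bound for $T$ and the noise,
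\begin{align}
\E\Bigl[\sup_{t\le T}\|Z\|_{H^1}^2+\int_0^T\|Z\|_{H^2}^2\,\d t\Bigr]&\le C\|Z_0\|_{H^1}^2,\label{H1}\\
\E\Bigl[\sup_{t\le T}t^2\|Z\|_{H^1}^2+\int_0^Tt^2\|Z\|_{H^2}^2\,\d t\Bigr]&\le C\|Z_0\|^2,\label{H0}\\
\E\Bigl[[Z]_T^2+\sum_{j\ge0}\lambda_j^{-1}\sup_{t\le T}\|(1-\mathcal P_j)Z\|^2\Bigr]&\le C\gamma(T).\label{Hhalf}
\end{align}
Here $\lambda_j=2^{-j}\sqrt T$, $\mathcal P_j$ projects onto the frequencies $|k|\le1/\lambda_j$, and
\[
\gamma(T)=\sum_{j\ge0}\lambda_j\|\mathcal P_jZ_0\|_{H^1}^2+\lambda_j^{-1}\|(1-\mathcal P_j)Z_0\|^2.
\]
If $Z_0\in\Hb^{1/2}$, then $\gamma(T)\le C\|Z_0\|_{H^{1/2}}^2$ and $\gamma(T)\to0$ as $T\to0$.
\end{lemma}

\begin{proof}
\emph{Step 1 (Solvability).} The commutators $\B_k^{(i)}=[\partial_i,\B_k]$ satisfy $\sum_k\|\B_k^{(i)}Z\|^2\le C\|Z\|_{H^1}^2$. By skew-symmetry,
\begin{equation}\label{comm}
2\langle\CC\partial_iZ,\partial_iZ\rangle+\sum_k\|\partial_i\B_kZ\|^2\le C\|Z\|_{H^1}\|Z\|_{H^2}.
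\end{equation}
So the linear part is coercive in the triple $\Hb^2\subset\Hb^1\subset\Hb^0$. Convection is of lower order by \eqref{conv}, and $Z\mapsto q^M$ is Lipschitz from $H^1$ to $L^2$. The existence theorem for weakly monotone coercive equations \cite[Theorem 4.2.4]{LR} applies. In It\^o's formula for the squared $L^2$ distance of two solutions the noise cancels, and \eqref{mono} gives \eqref{contr}. Comparison with zero shows that $\|Z\|$ is non-increasing.

\emph{Step 2 (Dissipation in $H^1$).} For $s,z\in H^1$ we have $\partial_iQ_M(s,z)=2m\cdot\partial_iz-|m|^2\partial_is$ almost everywhere, where $m$ is any maximizer. Hence
\[
|\partial_iz|^2-\partial_is\,\partial_iQ_M(s,z)=|\partial_iz-m\,\partial_is|^2.
\]
We discard this square for $(s,z)=(\psi,Du)$. For $(s,z)=(\psi,\nabla\psi)$, its sum over $i$ is $|\Xi|^2$, where $\Xi=\nabla^2\psi-m\otimes\nabla\psi$. We claim that
\begin{equation}\label{bernis}
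\|\nabla^2\psi\|\le4\|\Xi\|.
\end{equation}
Put $a=m\cdot\nabla\psi=|m||\nabla\psi|$ and $\tilde Q=Q_M(\psi_+,\nabla\psi)$. Where $\nabla\psi\neq0$, the maximizer for $\tilde Q$ is the same $m$, and $a\le\tilde Q\le2a$ everywhere. Therefore
\[
\tilde Q\,\Delta\psi=\tilde Q(a+\operatorname{tr}\Xi)\ge a^2-2\sqrt3\,a|\Xi|,\qquad
\nabla\psi\cdot\nabla\tilde Q\ge2m\cdot\nabla^2\psi\nabla\psi-a^2\ge a^2-2a|\Xi|.
\]
The sum of the left sides integrates to zero. So $\|a\|\le(1+\sqrt3)\|\Xi\|$, which proves \eqref{bernis}.

Using \eqref{comm}, and then the velocity equation alone, we find
\begin{align*}
\tfrac12\d\|\nabla Z\|^2&\le\bigl(-\tfrac1{16}\|\nabla^2\psi\|^2+C\|Z\|_{H^1}\|Z\|_{H^2}+\|b\cdot\nabla Z\|\|\Delta Z\|\bigr)\d t+\d N^1,\\
\tfrac12\d\|\nabla u\|^2&\le\bigl(-\tfrac12\|\Delta u\|^2+C\|\psi\|_{H^2}^2+\|b\cdot\nabla Z\|\|\Delta Z\|\bigr)\d t+\d N^2.
\end{align*}
Let $X=\|Z\|_{H^1}^2+\delta\|\nabla u\|^2$, with $\delta>0$ small in terms of the noise. By \eqref{conv} and Young's inequality,
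\[
\d X+c\|Z\|_{H^2}^2\,\d t\le C(1+\|b\|_r^p)X\,\d t+\d N,\qquad\d\langle N\rangle\le CX\|Z\|_{H^2}^2\,\d t.
\]
Multiply by $\theta(t)\exp(-C\int_0^t(1+\|b\|_r^p))$, where $\theta(t)\in\{1,t^{1/2},t^2\}$. Take expectations to bound the dissipation, and then apply the Burkholder--Davis--Gundy inequality. This gives
\begin{equation}\label{weighted}
\E\Bigl[\sup_{t\le T}\theta\|Z\|_{H^1}^2+\int_0^T\theta\|Z\|_{H^2}^2\Bigr]\le C\theta(0)\|Z(0)\|_{H^1}^2+C\,\E\int_0^T\theta'\|Z\|_{H^1}^2.
\end{equation}
The choice $\theta=1$ is \eqref{H1}. The choice $\theta=t^2$, with $\|Z\|_{H^1}^2\le\|Z_0\|\|Z\|_{H^2}$, gives \eqref{H0}.

\emph{Step 3 (Interpolation).} Let $Z^j=S_M(\mathcal P_jZ_0,b)$ and $d_j=\|(1-\mathcal P_j)Z_0\|$. Then $\|Z-Z^j\|\le d_j$ at all times, so
\[
\|Z\|_{H^1}^2\le2\|Z^j\|_{H^1}^2+2d_j\bigl(\|Z\|_{H^2}+\|Z^j\|_{H^2}\bigr),\qquad\|(1-\mathcal P_j)Z\|\le d_j+\lambda_j\|Z^j\|_{H^1}.
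\]
On $I_j=(\lambda_j^2/4,\lambda_j^2]$, the first bound and \eqref{H1} give, for any $\delta'>0$,
\[
\E\int_{I_j}t^{-1/2}\|Z\|_{H^1}^2\le\delta'\,\E\int_{I_j}t^{1/2}\|Z\|_{H^2}^2+C_{\delta'}\bigl(\lambda_j\|\mathcal P_jZ_0\|_{H^1}^2+\lambda_j^{-1}d_j^2\bigr).
\]
Sum over $j$ and use \eqref{weighted} with $\theta=t^{1/2}$ to bound $\E[Z]_T^2$. The second bound controls the sum in \eqref{Hhalf}. Finally, the weight of the frequency $k$ in $\gamma(T)$ is at most $C\langle k\rangle\min\{1,\sqrt T\langle k\rangle\}$, which gives the assertions on $\gamma$.
\end{proof}

\subsection{The system with prescribed drift}
\begin{proposition}\label{oseen}
For $Z_0\in\Hb_+^{1/2}$ and $b\in\mathcal S_L$ there is a unique weak solution $S(Z_0,b)$ with drift $b$ on $[0,\infty)$. It is continuous in $\Hb^{1/2}$, conserves energy and obeys \eqref{H1}--\eqref{Hhalf}. Moreover, $S_M(Z_0,b)\to S(Z_0,b)$ in $L^2(\Omega\times(0,T);L^3)$ for every $T$.
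\end{proposition}

\begin{proof}
By \eqref{Hhalf}, a subsequence of $Z^M=S_M(Z_0,b)$ converges weakly to some $Z$ in $L^2(\Omega\times(0,T);\Hb^1)$ for every $T$. By Mazur's lemma, convex combinations of its tails converge strongly. Since $b_M\to b$ in $L^2(\Omega\times(0,T);L^2)$, all terms of the combined equations other than $q^M$ converge, almost surely along a subsequence.

Hence the combinations of the $q^M\ge0$ converge as distributions to an adapted Radon measure $q$. By convexity, $q\ge Q_{M_0}(\psi,\nabla\psi)+Q_{M_0}(\psi,Du)$ for each $M_0$. So $q\ge Q(\psi,\DD Z)$, and in particular $\psi\ge0$. The right side of \eqref{eq} defines a c\`adl\`ag version of $Z$ in $\Hb^{-3}$. The energy inequality and \eqref{H1}--\eqref{Hhalf} persist by convexity and Fatou's lemma.

Corollary \ref{contraction} now yields uniqueness, conservation of energy and continuity in $\Hb^0$. The sum in \eqref{Hhalf} upgrades the last property to $\Hb^{1/2}$. By uniqueness the whole sequence converges weakly. Since $\|Z^M_t\|\le\|Z_0\|=\|Z_t\|$, it converges strongly in $L^2(\Omega\times(0,T);L^2)$. Interpolation with the $H^1$ bound finishes the proof.
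\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let
\begin{equation}\label{tauL}
\tau_L=\tau\wedge\inf\Bigl\{t:\int_0^t\|u\|_r^p\,\d s\ge L\Bigr\},\qquad b=1_{[0,\tau_L)}u\in\mathcal S_L.
\end{equation}
Then $\tau_L\nearrow\tau$. By \eqref{contr}, $S(\eta_\ep*Z_0,b)$ converges uniformly in $\Hb^0$ as $\ep\to0$. The limit is continuous, conserves energy and equals $Z$ on $[0,\tau_L)$. We denote it by $Z$ again.

As the maps $S_M(\cdot,b)$ are contractions, $Z^M=S_M(Z_0,b)\to Z$ in $L^2(\Omega\times(0,T);L^2)$. The stated regularity follows from \eqref{H1} and \eqref{H0}. So does convergence in $L^2(\Omega\times(s,T);H^1)$ for $s>0$. Moreover, $\mu_M=|\DD Z^M|^2-\psi^Mq^M$ is non-negative by \eqref{mono}, and
\[
\E\int_0^t\!\!\int\mu_M\le\tfrac12\bigl(\|Z_0\|^2-\E\|Z_t^M\|^2\bigr)\longrightarrow0.
\]
Let $h(y)=y^2/2$ or $h(y)=\sqrt{y^2+\delta^2}$. In both cases $h''$ and $h'(y)/y$ are bounded and continuous. For smooth $\varphi$ we can therefore pass to the limit in It\^o's formula for $\int\varphi h(\psi^M)$ on $[s,t]$. The term $h'(\psi^M)q^M$ becomes $(h'(\psi)/\psi)|\DD Z|^2$.

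The first choice of $h$ gives the temperature equation. In the second, take $\varphi=1$, $t<\tau_L$ and $\delta\to0$. Since $Q(\psi,\DD Z)$ is integrable, $\DD Z=0$ almost everywhere on $\{\psi=0\}$. Elsewhere $h''(\psi)\le1/\psi$ and $h''(\psi)\to0$. The terms containing $h''$ thus vanish by dominated convergence. We obtain \eqref{eq} tested with $(0,1)$, with $q$ replaced by $Q(\psi,\DD Z)$. So the non-negative measure $q-Q(\psi,\DD Z)\,\d x\,\d t$ has zero mass.
\end{proof}

\section{Local existence and uniqueness in the critical space}
\begin{theorem}[Maximal solutions]\label{thmB}
Let $Z_0\in\Hb_+^{1/2}$. On the given stochastic basis there are an almost surely positive stopping time $\tau^*$ and a process $Z\in C([0,\tau^*);\Hb^{1/2})$, starting from $Z_0$, which is a Serrin solution for every Serrin pair. Moreover:
\begin{enumerate}[(i)]
\item Any Serrin solution $Y$ on $[0,\tau)$ with datum $Z_0$ satisfies $\tau\le\tau^*$ and $Y=Z$ on $[0,\tau)$, almost surely.
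\item For every Serrin pair, $\int_0^{\tau^*}\|u\|_r^p\,\d t=\infty$ almost surely on $\{\tau^*<\infty\}$.
\item $\P(\tau^*\le T)\le C_T\|Z_0\|_{H^{1/2}}^2$ for all $T>0$.
\end{enumerate}
\end{theorem}

Existence and uniqueness both follow from the next proposition, in which $(p,r)=(4,6)$.

\begin{proposition}[Stability]\label{stability}
Let $Z_0\in\Hb^{1/2}_+$ and $b_j,b_j'\in\mathcal S_L$, and let $\sigma_j\le T$ be stopping times. Put $Z_j=S(Z_0,b_j)$ and $Y_j=S(Z_0,b_j')$. If
\[
\int_0^{\sigma_j}\|u_j-b_j\|_3^2+\|V_j-b_j'\|_3^2\,\d t\to0
\]
in probability, then $\int_0^{\sigma_j}\|Z_j-Y_j\|^2\,\d t\to0$ in probability.
\end{proposition}

\subsection{Proof of the stability estimate}
By Proposition \ref{oseen} we may replace $S$ by $S_{M_j}$, and the drifts by their truncations, provided $M_j$ grows fast enough. We drop the index $j$. Let $W=(w,\chi)=Z-Y$, $e=\frac12|W|^2$ and $R=\int e$. Then
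\[
\d W=\bigl[(\A+\CC)W+(0,\tilde q)+\Pi\mathsf F\bigr]\d t+\sum_k\B_kW\,\d\beta_k,\qquad\mathsf F=-u\cdot\nabla W-w\cdot\nabla Y+\mathsf G.
\]
Here $\mathsf G=(u-b)\cdot\nabla Z-(V-b')\cdot\nabla Y$, and $\chi\tilde q\le|\DD W|^2$ by \eqref{mono}.

\emph{Step 1 (Local energy inequality).} Put $\chi_n=f_n\chi/\sqrt{F_1}$, so that $\sum\chi_n^2=\chi^2$. If $F_1=0$, omit all terms containing $\chi_n$. Let $P_n=\nabla^2\Delta^{-1}\chi_n+\frac13(\int\chi_n)I$. On $\R^3$, this is the Hessian of a function $\phi_n$ with $\Delta\phi_n=\chi_n$. Define
\begin{equation}\label{AJ}
\begin{gathered}
A_0=\bigl(\tfrac12\chi^2+\tfrac14|w|^2\bigr)I+\tfrac12w\otimes w,\qquad A=A_0+\sum_n\bigl(|P_n|^2I-P_n^2\bigr),\\
J_{n,\alpha}=\chi_nE_\alpha w-(P_n:E_\alpha)w.
\end{gathered}
\end{equation}
Since $\Pi\nabla\cdot(\chi_nE_\alpha)=E_\alpha\nabla\chi_n-\nabla(P_n:E_\alpha)$ and $\nabla\cdot P_n=\nabla\chi_n$, we have
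\begin{gather*}
W\cdot\B_{n,\alpha}W=-\sqrt{F_1}\,\nabla\cdot J_{n,\alpha},\qquad W\cdot\B_{n,i}W=-\tfrac12\partial_i(g_n\chi^2),\\
\sum_k|\B_kW|^2=F_1\sum_n|\nabla P_n|^2+F_1|Dw|^2+G_1|\nabla\chi|^2+\tfrac{G_2}4\chi^2.
\end{gather*}
Also $W\cdot\A W=\nabla^2:A_0-|\DD W|^2$ and $F_1\sum|\nabla\chi_n|^2=F_1|\nabla\chi|^2+F_2\chi^2$. The identity
\begin{equation}\label{null}
|\nabla^2\phi|^2-(\Delta\phi)^2=\nabla^2:\bigl(|\nabla\phi|^2I-\nabla\phi\otimes\nabla\phi\bigr),
\end{equation}
applied to each $\partial_i\phi_n$, gives $|\nabla P_n|^2-|\nabla\chi_n|^2=\nabla^2:(|P_n|^2I-P_n^2)$.

Since $W\in C_tH^1\cap L^2_tH^2$, the density $e$ is an $L^2$-valued It\^o process. The identities above yield
\begin{equation}\label{local}
\d e\le\Bigl[\nabla^2:\bigl(A_0+\tfrac{F_1}2A+\tfrac{G_1}4\chi^2I\bigr)+W\cdot\Pi\mathsf F\Bigr]\d t-\sqrt{F_1}\sum\nabla\cdot J_{n,\alpha}\,\d\beta_{n,\alpha}-\tfrac12\sum\partial_i(g_n\chi^2)\,\d\beta_{n,i}.
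\end{equation}
The omitted term is $(\chi\tilde q-|\DD W|^2)\,\d t\le0$.

\emph{Step 2 (The interaction functional).} Fix $0\neq\zeta\in C_c^\infty(B_1)$ and let $\Gamma(z)=\int\zeta^2(z+a)\zeta^2(a)\,\d a$. Set
\[
\lambda=\tfrac18\sqrt{t/T},\qquad k_\lambda(z)=-\frac{|z|}\lambda\Gamma\Bigl(\frac z\lambda\Bigr),\qquad\F=\iint_{\T^3\times\T^3}\bigl(1+\delta k_\lambda(x-y)\bigr)e(x)e(y).
\]
For small $\delta>0$ the kernel lies in $[\frac12,1]$. Hence $\frac12R^2\le\F\le R^2$, and the term omitted in \eqref{local} decreases $\F$. Below, $C$ does not depend on $\delta$ or $j$. Let
\[
H(z)=\nabla^2|z|=\frac{I-\nu\otimes\nu}{|z|},\quad\nu=\frac z{|z|},\qquad\mathcal I=\frac1\lambda\iint\Gamma\Bigl(\frac{x-y}\lambda\Bigr)\frac{e(x)e(y)}{|x-y|}.
\]
We have $\nabla^2k_\lambda=-\lambda^{-1}\Gamma(\cdot/\lambda)H+O(t^{-1})$ and $\partial_tk_\lambda=O(t^{-1})$. Moreover $\|A\|_1\le CR$ and $\sum\|J_{n,\alpha}\|_1^2\le CR^2$. By It\^o's formula, the part of the drift of $\F$ that does not involve $\mathsf F$ is at most
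\[
\frac{C\delta R^2}t-\frac\delta\lambda\iint\Gamma\Bigl(\frac{x-y}\lambda\Bigr)H(x-y):\bigl(\Theta_0+\Theta_G+F_1\Theta_F\bigr),
\]
where
\begin{gather*}
\Theta_0=2A_0(x)e(y),\qquad\Theta_G=\Bigl(\tfrac{G_1}2\chi^2(x)e(y)-\tfrac14\sum_n(g_n\chi^2)(x)(g_n\chi^2)(y)\Bigr)I,\\
\Theta_F=A(x)e(y)-\sum_{n,\alpha}J_{n,\alpha}(x)\otimes J_{n,\alpha}(y).
\end{gather*}
Since $A_0\ge\frac12eI$, the term $\Theta_0$ contributes at most $-2\delta\mathcal I$. By Cauchy--Schwarz, $\Theta_G\ge0$.

The expression $\Theta_F$ is quartic in $(P,w)$, once we put $\chi_n=\operatorname{tr}P_n$. For compactly supported fields, write $\mathfrak Q(P,w)=\iint_{\R^3\times\R^3}H(x-y):\Theta_F$. With $\zeta_a=\zeta((\cdot-a)/\lambda)$,
\[
\iint\Gamma\Bigl(\frac{x-y}\lambda\Bigr)H:\Theta_F=\lambda^{-3}\int_{\T^3}\mathfrak Q(\zeta_aP,\zeta_aw)\,\d a.
\]
Let $R_a=\int_{B_\lambda(a)}|P|^2+|w|^2$. Subtract an affine function from each $\phi_n$ so that $\phi_n$ and $\nabla\phi_n$ have mean zero on $B_\lambda(a)$. By Poincar\'e's inequality, $P'=\nabla^2(\zeta_a\phi)-\zeta_aP$ satisfies $\|P'\|+\lambda\|\nabla P'\|\le CR_a^{1/2}$.

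Proposition \ref{interaction} gives $\mathfrak Q(\nabla^2(\zeta_a\phi),\zeta_aw)\ge0$. Every term in the difference between this and $\mathfrak Q(\zeta_aP,\zeta_aw)$ contains a factor $P'$. Hardy's inequality $\|P'/|\cdot-y|\|\le2\|\nabla P'\|$ bounds these terms by $C\lambda^{-1}R_a^2$. Since $\lambda^{-3}\int R_a^2\,\d a\le CR^2$, we arrive at
\begin{equation}\label{step2}
\d\F\le\Bigl(-2\delta\mathcal I+\frac{C\delta R^2}t+2\int\varphi\,W\cdot\Pi\mathsf F\Bigr)\d t+\d N,\qquad\varphi=(1+\delta k_\lambda)*e.
\end{equation}

\emph{Step 3 (Convection).} We have $0\le\varphi\le R$ and $|\nabla\varphi|\le CR/\lambda$. Put $U=\|u\|_\infty+\|V\|_\infty$. The pressure $\Delta^{-1}\nabla^2:(u\otimes w+w\otimes V)$ has $L^2$ norm at most $CU\|w\|$. Integrating the transport and pressure terms by parts gives
\[
\int\varphi\,W\cdot\Pi\mathsf F\le C\lambda^{-1}UR^2+CR\int e|\nabla Y|+CR^{3/2}\|\mathsf G\|.
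\]
The kernel of $(\lambda^{-2}-\Delta)^{-1}$ on $\T^3$ is at most $C(\Gamma(z/\lambda)|z|^{-1}+\lambda^{-1})$. By duality,
\[
\int e|\nabla Y|\le C\bigl(\mathcal I+\lambda^{-2}R^2\bigr)^{1/2}\bigl(\lambda\|\nabla^2Y\|^2+\lambda^{-1}\|\nabla Y\|^2\bigr)^{1/2}.
\]
Let $\ell=U^2+t^{1/2}\|Y\|_{H^2}^2+t^{-1/2}\|Y\|_{H^1}^2$, so that $\int_0^t\ell\le C([Z]_t^2+[Y]_t^2)$. By Young's inequality and $R\le2\|Z_0\|^2$, the drift in \eqref{step2} is at most $C\delta R^2/t+C_\delta\ell R^2+C\|\mathsf G\|$. We fix $\delta$ so small that
\begin{equation}\label{gronwall}
\d\F\le\Bigl(\frac1{2t}+C_\delta\ell\Bigr)\F\,\d t+C\|\mathsf G\|\,\d t+\d N.
\end{equation}

\emph{Step 4 (Conclusion).} Fix $K\ge1$ and $s\in(0,T)$. Let $\sigma'$ be the minimum of $\sigma$, the first time that $[Z]_t+[Y]_t\ge K$, and the first time after $s$ that $\int_s^t\|\mathsf G\|\ge s$. By hypothesis and \eqref{Hhalf}, $\int_s^{s\vee\sigma}\|\mathsf G\|\to0$ in probability. Hence $\limsup_j\P(\sigma'<\sigma)\le CK^{-2}$.

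On $\{s\le\sigma'\}$, \eqref{contr} and \eqref{conv} give $\|W_s\|\le CKs^{1/4}$, so $\F_s\le C_Ks$. Multiply \eqref{gronwall} by $t^{-1/2}\exp(-C_\delta\int_0^t\ell)$ and integrate from $s$. Localization and Fatou's lemma give
\[
\E\bigl[1_{\{t\le\sigma'\}}\F_t\bigr]\le C_Ks^{1/2},\qquad s\le t\le T.
\]
Letting $j\to\infty$, then $s\to0$, then $K\to\infty$ proves Proposition \ref{stability}.\qed

\subsection{Proof of Theorem \ref{thmB}}
\emph{Step 1 (Uniqueness).} Let $Y$ be a Serrin solution, and define $\tau_L$ and $b$ from its velocity as in \eqref{tauL}. By \eqref{contr}, $Y=S(Z_0,b)$ on $[0,\tau_L)$. Therefore
\begin{equation}\label{L4}
\int_0^{\tau_L\wedge T}\|V\|_6^4\,\d t<\infty\qquad\text{almost surely, for all }L,T.
\end{equation}
In particular $Y$ is a Serrin solution for the pair $(4,6)$. After stopping, Proposition \ref{stability} with constant sequences shows that two Serrin solutions agree while both are defined.

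\emph{Step 2 (Existence).} Fix $L>0$ and $T=L+1$. Define $Z_j=S(Z_0,b_j)$ by
\[
b_j=v_j(\cdot-1/j),\qquad v_j=1_{[0,\sigma_j]}u_j,\qquad\sigma_j=\inf\Bigl\{t:t+\int_0^t\|u_j\|_6^4\ge L\Bigr\}.
\]
By \eqref{contr}, $S(Z_0,b)$ on $[0,t]$ depends only on $b|_{[0,t]}$. So $Z_j$ is obtained by induction over intervals of length $1/j$, and $b_j\in\mathcal S_L$.

The velocity equation and the energy bound show that $u_j$ is bounded in probability in $C^{1/4}([0,T];H^{-3})$. By \eqref{Hhalf}, it is bounded in probability in $L^4(s,T;H^{3/2})$ for $s>0$, and uniformly small in $L^4(0,s;H^1)$ as $s\to0$. By the Aubin--Lions lemma, the $u_j$ are tight in $L^4(0,T;L^6)$. Thus $b_j-v_j\to0$ in that space, in probability.

Proposition \ref{stability} and tightness now give $u_j-u_k\to0$ in $L^4(0,\sigma_j\wedge\sigma_k;L^6)$, in probability, as $j,k\to\infty$. It follows that
\[
|\sigma_j-\sigma_k|\le\Bigl|\int_0^{\sigma_j\wedge\sigma_k}\|u_j\|_6^4-\|u_k\|_6^4\,\d t\Bigr|\to0.
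\]
Hence $\sigma_j$ converges to a stopping time $\sigma^L$, and $v_j,b_j$ converge in $L^4_tL^6_x$ to some $b\in\mathcal S_L$. By \eqref{contr} and \eqref{conv}, $Z_j\to Z=S(Z_0,b)$ in $C([0,T];\Hb^0)$. So $b=1_{[0,\sigma^L]}u$, and $Z$ is a Serrin solution on $[0,\sigma^L)$. Moreover,
\begin{equation}\label{sigmaL}
\sigma^L+\int_0^{\sigma^L}\|u\|_6^4\,\d t=L,
\end{equation}
so $\sigma^L>0$. Since $Z\in L^\infty_tL^3_x\cap L^2_tL^\infty_x$, it belongs to every Serrin space.

\emph{Step 3 (Maximality).} By Step 1 these solutions are consistent, and they define $Z$ up to $\tau^*=\lim_{L\to\infty}\sigma^L$. By \eqref{sigmaL}, $\int_0^{\tau^*}\|u\|_6^4=\infty$ on $\{\tau^*<\infty\}$. For any Serrin solution $Y$, Step 1 and \eqref{L4} therefore force $\tau_L<\tau^*$ on this event, for every $L$. This proves (i). For $Y=Z$ it proves (ii). Finally, with $L=T+1$ for a given $T$, the event $\{\tau^*\le T\}$ implies $\int_0^{T\wedge\sigma^L}\|u\|_6^4\ge1$. So (iii) follows from \eqref{Hhalf} and Markov's inequality.\qed

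\section{Weak-strong uniqueness}
\begin{theorem}[Weak-strong uniqueness]\label{thmC}
Let $Z$ be a weak solution and $Y=(V,\Phi)$ a Serrin solution on $[0,\tau)$, with the same datum $Z_0$ and the same Brownian motions. Assume one of the following.
\begin{enumerate}[(a)]
\item $Z_0\in\Hb^1_+$ and, almost surely, $\operatorname{ess\,inf}_{(0,t)\times\T^3}\Phi>0$ for all $t<\tau$.
\item $Z_0\in\Hb^{1/2}_+$ and, almost surely, $\nabla Y\in L^1(0,t;L^\infty)$ for all $t<\tau$.
\end{enumerate}
Then $Z=Y$ on $[0,\tau)$ almost surely.
\end{theorem}

A strong solution in the sense of \cite{GSW} satisfies both hypotheses. The main case is (a), in which no derivative of $Y$ is assumed to be controlled at positive times.

\subsection{Two ingredients}
\begin{lemma}[Coercivity]\label{coercive}
Let $Z\in\Hb^0_+\cap W^{1,1}$ with $Q(\psi,\DD Z)\in L^1$, and let $Y\in\Hb^2$ with $\Phi\ge\mu>0$. With $\D=\D(Z,Y)$ and $C$ depending on $\mu$ and a bound for $\|Z\|$,
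\[
\|Z-Y\|_3\le C\bigl((1+\|Y\|_{H^2})\|Z-Y\|+\D^{1/2}+\D\bigr).
\]
\end{lemma}

\begin{proof}
Let $\varrho=\psi/\Phi$ and $X=\DD Z-\varrho\,\DD Y$. Then $\D=\int Q(\varrho,X)$. The temperature component of $X$ is $\Phi\nabla\varrho$, so $\D\ge4\mu^2\|\nabla\sqrt\varrho\|^2$. By Sobolev's inequality, $\|\sqrt\varrho\|_6\le C(1+\D^{1/2})$. Hence
\[
\|\DD(Z-Y)\|_{3/2}\le\|X\|_{3/2}+\|(\varrho-1)\DD Y\|_{3/2}\le\D^{1/2}\|\sqrt\varrho\|_6+\mu^{-1}\|\psi-\Phi\|\,\|\DD Y\|_6.
\]
Korn's inequality and the embedding $W^{1,3/2}\subset L^3$ conclude the proof.
\end{proof}

\begin{lemma}[Non-concentration]\label{nonconc}
Let $Y=S(Z_0,b)$ with $Z_0\in\Hb^1_+$ and $b\in\mathcal S_L$. Then $\sup_{t\le T}\ep\|\nabla Y_\ep\|_6\to0$ almost surely as $\ep\to0$.
\end{lemma}

\begin{proof}
Let $Y'$ solve the linear equation
\[
\d Y'=[(\A+\CC)Y'-\Pi(b\cdot\nabla Y)]\,\d t+\sum_k\B_kY\,\d\beta_k,\qquad Y'_0=Z_0.
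\]
By \eqref{conv} and \eqref{H1}, the forcing lies in $L^2_{\omega,t}\Hb^0$ and the noise coefficient in $L^2_{\omega,t}\ell^2(\Hb^1)$. Thus $Y'\in C_t\Hb^1\cap L^2_t\Hb^2$. The operators $\ep\,\eta_\ep*:L^2\to L^6$ are uniformly bounded and tend to zero strongly, hence uniformly on compact sets. This proves the claim for $Y'$.

The remainder is $Y-Y'=(0,\Psi)$, where $(\partial_t-c_1\Delta+c_0)\Psi=q\ge0$ and $\Psi_0=0$, with constants $c_1\ge1$ and $c_0\ge0$. Also $\Psi\in L^\infty_tH^1\cap L^2_tH^2\subset L^4_tL^\infty$. By Duhamel's formula $\Psi\ge0$ and, for $s\in[\ep^2,2\ep^2]$,
\[
\Psi_{t+s}\ge e^{s(c_1\Delta-c_0)}\Psi_t\ge c\,\ep\,|\nabla\eta_\ep|*\Psi_t.
\]
So $\ep^6\|\nabla\Psi_\ep(t)\|_\infty^4\le C\int_t^{t+2\ep^2}\|\Psi\|_\infty^4\to0$ uniformly in $t\le T$. It remains to use $\ep\|\nabla\Psi_\ep\|_6\le\|\nabla\Psi\|^{1/3}(\ep^{3/2}\|\nabla\Psi_\ep\|_\infty)^{2/3}$.
\end{proof}

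\subsection{Proof of Theorem \ref{thmC}}
Up to the times \eqref{tauL}, $Y$ is given by Proposition \ref{oseen}. So Lemma \ref{doubling} applies with $b=u$ and $b'=V$. In case (b), $|\mathcal T_\ep|\le2\|\nabla Y\|_\infty R_\ep$. We let $\ep\to0$ and use Gr\"onwall's lemma.

For (a), fix $L$ and let
\[
\sigma=\tau\wedge L\wedge\inf\Bigl\{t:\int_0^t\|V\|_r^p+\|Y\|_{H^2}^2\ge L\ \text{ or }\int_0^t\!\!\int(L^{-1}-\Phi)_+>0\Bigr\}.
\]
These times increase to $\tau$, and $Y=S(Z_0,1_{[0,\sigma)}V)$ on $[0,\sigma)$. Put $a=1+\|Y\|_{H^2}$. Write $Z-Y^h=(Z-Y_\ep)+(Y_\ep-Y^h)$ in $\mathcal T_\ep$, and use $\|Y_\ep-Y^h\|_4\le2\ep\|\nabla Y\|_4$. This gives
\[
|\mathcal T_\ep|\le\|\nabla Y_\ep\|_6\|Z-Y_\ep\|\,\|Z-Y_\ep\|_3+C\ep a^2R_\ep^{1/2}.
\]
Apply Lemma \ref{coercive} to $Z$ and $Y^h$, and average over $h$. Since $\|\nabla Y_\ep\|_6\le Ca$, Young's inequality yields, on $[0,\sigma)$,
\[
|\mathcal T_\ep|\le\bigl(\tfrac12+C_*\|\nabla Y_\ep\|_6R_\ep^{1/2}\bigr)\D_\ep+Ca^2(R_\ep+\ep^2).
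\]
Initially $R_\ep=\frac12\fint\|Z_0-Z_0^h\|^2\le C\ep^2$. For large $K$, stop at $\sigma$, or when $R_\ep>K\ep^2$, or when $C_*\sqrt K\,\ep\|\nabla Y_\ep\|_6>\frac12$, whichever comes first. Up to that time the dissipation in \eqref{double} absorbs the first term, so
\[
0\le e^{-C\int_0^ta^2}(R_\ep+\ep^2)\le C\ep^2+N_t,\qquad N_0=0.
\]
By the maximal inequality for non-negative local martingales, the second stopping rule is triggered with probability at most $C/K$. By Lemma \ref{nonconc}, the probability of the third tends to zero with $\ep$. Hence
\[
\limsup_{\ep\to0}\P\Bigl(\sup_{t<\sigma}R_\ep>K\ep^2\Bigr)\le C/K.
\]
As $K$ is arbitrary and $\frac12\|Z-Y_\ep\|^2\le R_\ep$, we conclude that $Z=Y$ on $[0,\sigma)$.\qed

\section{Global existence of energy-conserving weak solutions}
\begin{theorem}[Energy equality]\label{thmD}
For $Z_0\in\Hb^0_+$ and $T>0$ there is, on some stochastic basis, a weak solution on $[0,T)$ such that almost surely $\|Z_t\|=\|Z_0\|$ for almost every $t$.
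\end{theorem}

\begin{proof}
Define $Z_j=S(\eta_{1/j}*Z_0,b_j)$ with $b_j=\eta_{1/j}*(1_{[0,T]}u_j)(\cdot-1/j)$, by induction over intervals of length $1/j$. Each drift is bounded, and $\|Z_j(t)\|=\|\eta_{1/j}*Z_0\|$ for all $t$.

Testing \eqref{eq} with $(0,1)$ gives $\E\,q_j([0,T]\times\T^3)\le C$. We have $\|\DD Z\|_{4/3}^2\le\|\psi\|\int Q(\psi,\DD Z)$. By Korn's inequality, $Z_j$ is thus bounded in $L^2(\Omega\times(0,T);W^{1,4/3})$. By \eqref{eq} it is bounded in probability in $W^{1/4,2}(0,T;H^{-3})$, a space which contains the functions of bounded variation. Since $W^{1,4/3}$ embeds compactly in $L^2$, the laws of $Z_j$ are tight in $L^2_{t,x}$.

The Skorokhod--Jakubowski theorem provides copies along a subsequence such that, almost surely, $Z_j\to Z$ in $L^2_{t,x}$, $q_j\to q$ weakly-$*$, and the Brownian motions converge. Then $b_j\to u$ in $L^2_{t,x}$, so the deterministic integrals converge. The stochastic integrals are linear in $Z$. They are identified as in Steps 4 and 5 of the limit passage in \cite[Subsection 4.2]{GSW}, using this convergence and the energy bound.

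By Fatou's lemma, $\nabla Z\in L^2_tL^{4/3}_x$. The inequalities $\int\varphi\,\d q\ge\iint\varphi(2m\cdot\DD Z-|m|^2\psi)$, for smooth $m$ and $\varphi\ge0$, are linear and pass to the limit. They give $q\ge Q(\psi,\DD Z)$. Strong convergence in $L^2_{t,x}$ preserves the energy equality for almost every $t$. Weak right-continuity then gives Definition \ref{def}(iii).
\end{proof}

\appendix
\section{The interaction inequality}\label{app}
We work on $\R^3$. For $\ell^2$-valued $\phi$, put $P=\nabla^2\phi$ and $\chi=\Delta\phi$. Products of $\ell^2$-valued quantities are inner products. Let $e=\frac12(\chi^2+|w|^2)$, and let $A$, $J$ be as in \eqref{AJ}.

\begin{proposition}\label{interaction}
For compactly supported $\phi\in H^3(\R^3;\ell^2)$ and $w\in H^1(\R^3;\R^3)$,
\[
\mathfrak Q(\nabla^2\phi,w)=\iint H(x-y):\Bigl(A(x)e(y)-\sum_{n,\alpha}J_{n,\alpha}(x)\otimes J_{n,\alpha}(y)\Bigr)\d x\,\d y\ \ge0.
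\]
\end{proposition}

The field $w$ need not be divergence-free. We first prove two weighted inequalities.

\begin{lemma}\label{rellich}
For $\phi\in C_c^\infty(\R^3)$ and $r=|x|$,
\[
\int\frac{|\nabla^2\phi|^2}r\le\frac54\int\frac{(\Delta\phi)^2}r,\qquad\int\frac{\Delta\phi\ \partial_r^2\phi}r\ge0.
\]
\end{lemma}

\begin{proof}
The cofactor matrix of $P=\nabla^2\phi$ is divergence-free. Hence $0=\int H:\operatorname{cof}P=\int r^{-1}(\Delta\phi\,\partial_r^2\phi-|P\nu|^2)$, which gives the second inequality.

For the first, test \eqref{null} against $1/r$:
\[
\mathcal E:=\int\frac{|\nabla^2\phi|^2-(\Delta\phi)^2}r=\mathrm{p.v.}\!\int\frac{|\nabla\phi|^2-3(\partial_r\phi)^2}{r^3}-\frac{8\pi}3|\nabla\phi(0)|^2.
\]
By rotation invariance we may take $\phi=r\,y(\log r)\mathsf Y_l$, with $\mathsf Y_l$ a normalized spherical harmonic of degree $l$. The principal value is then $\int_\R l(l+1)y^2-2(y+y')^2$.

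For $l=0$ this is non-positive. For $l=1$ it equals $-2\int y'^2+2y(-\infty)^2$, and $2y(-\infty)^2=\frac{8\pi}3|\nabla\phi(0)|^2$. In both cases $\mathcal E\le0$. For $l\ge2$, put $\kappa=l(l+1)-2\ge4$. Now $y$ decays at both ends, so $\mathcal E\le\kappa\int y^2$. On the other hand,
\[
\int\frac{(\Delta\phi)^2}r=\int_\R(y''+3y'-\kappa y)^2\ge\kappa^2\int_\R y^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{interaction}]
By density we may assume that the fields are smooth and that $\phi$ has finitely many components.

\emph{Step 1 (Reduction to planes).} For $\xi\in S^2$ and $s\in\R$, let $\langle\cdot\rangle$ denote integration over the plane $\{x\cdot\xi=s\}$. Let $\mathbf I$ denote integration in $(\xi,s)$. For functions that may depend on $\xi$, the coarea formula gives
\begin{equation}\label{radon}
\mathbf I\bigl[\langle h_\xi\rangle\langle h'_\xi\rangle\bigr]=2\pi\iint\frac{\operatorname{avg}_{\xi\perp\nu}h_\xi(x)h'_\xi(y)}{|x-y|}\,\d x\,\d y,\qquad\nu=\frac{x-y}{|x-y|}.
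\end{equation}
The average of $\xi\otimes\xi$ over the circle $\xi\perp\nu$ is $\frac12(I-\nu\otimes\nu)$. Therefore
\[
2\pi\mathfrak Q=\mathbf I\Bigl[2\langle e\rangle\langle A\xi\cdot\xi\rangle-2\sum\langle J\cdot\xi\rangle^2\Bigr].
\]

\emph{Step 2 (A lower bound on each plane).} Choose coordinates with $\xi=\mathrm e_3$, and let $i,j$ range over $\{1,2\}$. Put $\Delta'=\partial_1^2+\partial_2^2$ and define non-negative numbers by
\[
c^2=\langle\chi^2\rangle,\quad n^2=\langle w_3^2\rangle,\quad t^2=\langle w_1^2+w_2^2\rangle,\quad\alpha^2=\langle|\Delta'\phi|^2\rangle,\quad\beta^2=\sum_i\langle|P_{i3}|^2\rangle.
\]
Integration by parts in the plane gives $\alpha^2=\sum\langle|P_{ij}|^2\rangle$. Hence $\gamma^2:=\alpha^2+\beta^2=\langle|P|^2-|P\xi|^2\rangle$. The numbers $J\cdot\xi$ are the coordinates of the symmetric part of $\chi\,w\otimes\xi-w_3P$ in an orthonormal basis. By Cauchy--Schwarz,
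\[
2\sum\langle J\cdot\xi\rangle^2=2|\langle w_3\Delta'\phi\rangle|^2+2\sum|\langle w_3P_{ij}\rangle|^2+\sum|\langle\chi w_i-2w_3P_{i3}\rangle|^2\le4n^2\alpha^2+(ct+2n\beta)^2.
\]
Define $a$ by $ca=\langle\chi\Delta'\phi\rangle-\frac12c^2$, with $a=0$ if $c=0$. Then $(a+\frac c2)^2\le\alpha^2$. So there is $b\ge\beta$ with $\gamma^2=(a+\frac c2)^2+b^2$. With $\rho=a^2+b^2$, we obtain $2\pi\mathfrak Q\ge\mathbf I[\mathsf p]$, where
\[
\mathsf p=(c^2+n^2+t^2)\bigl(\tfrac34c^2+\tfrac34n^2+\tfrac14t^2+ca+\rho\bigr)-n^2(c+2a)^2-(ct+2nb)^2.
\]
Since $P_{33}=\chi-\Delta'\phi$, we also have
\begin{equation}\label{rho}
\rho=\tfrac12\langle|P|^2\rangle-\tfrac14c^2,\qquad ca=\langle\tfrac12\chi^2-\chi\,P\xi\cdot\xi\rangle.
\end{equation}

\emph{Step 3 (A polynomial identity).} Expanding both sides shows that
\begin{align*}
\mathsf p={}&6\bigl(\tfrac38c^2-\rho\bigr)\bigl(\rho+\tfrac1{12}c^2\bigr)+\tfrac54(t^2-n^2)\bigl(\rho+\tfrac1{12}c^2\bigr)+\tfrac12c^3a\\
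&+\tfrac1{24}\bigl(12\rho-\tfrac54c^2-3n^2-\tfrac32t^2\bigr)^2+\tfrac54\bigl(an+bt-\tfrac9{10}cn\bigr)^2+\tfrac54\bigl(bn-at-\tfrac25ct\bigr)^2\\
&+\tfrac12\bigl(ca+\tfrac12c^2-\tfrac34n^2\bigr)^2+\tfrac12\bigl(cb-\tfrac34nt\bigr)^2\\
&+\tfrac{143}{384}c^4+\tfrac3{32}n^4+\tfrac5{32}t^4+\tfrac{11}{32}n^2t^2-\tfrac{83}{240}c^2n^2-\tfrac{221}{480}c^2t^2.
\end{align*}
The last line dominates $(\frac35c^2-\frac3{10}n^2-\frac{39}{100}t^2)^2$ coefficient by coefficient. It remains to show that the three terms in the first line have non-negative integrals.

\emph{Step 4 (Integration over all planes).} By \eqref{rho}, $\rho+\frac1{12}c^2=\langle m\rangle$, where $m=\frac12(|P|^2-\frac13\chi^2)$. This function is non-negative and independent of $\xi$. From \eqref{radon} and \eqref{rho},
\begin{align*}
\mathbf I\bigl[(\tfrac38c^2-\rho)\langle m\rangle\bigr]&=\pi\iint\frac{(\frac54\chi^2-|P|^2)(x)\,m(y)}{|x-y|},\\
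\mathbf I\bigl[(t^2-n^2)\langle m\rangle\bigr]&=2\pi\iint\frac{(w(x)\cdot\nu)^2\,m(y)}{|x-y|},\\
\mathbf I[c^3a]&=\pi\iint\frac{\chi(x)\,(P(x)\nu\cdot\nu)\ \chi^2(y)}{|x-y|}.
\end{align*}
The second integrand is non-negative. The first and third integrals are non-negative by Lemma \ref{rellich}, applied in $x$ with origin at $y$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} A. Agresti and M. Veraar. Stochastic Navier--Stokes equations for turbulent flows in critical spaces. \emph{Comm. Math. Phys.} 405 (2024), no. 43.
\bibitem{BC} P. M. Bies and T. Cie\'slak. Global-in-time regular unique solutions with positive temperature to the 1d thermoelasticity. arXiv:2303.12522.
\bibitem{BCF} P. M. Bies, T. Cie\'slak, M. Fuest, J. Lankeit, B. Muha and S. Trifunovi\'c. Existence, uniqueness, and long-time asymptotic behavior of regular solutions in multidimensional thermoelasticity. arXiv:2507.20794.
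\bibitem{BFM} M. Bul\'\i\v cek, E. Feireisl and J. M\'alek. A Navier--Stokes--Fourier system for incompressible fluids with temperature dependent material coefficients. \emph{Nonlinear Anal. Real World Appl.} 10 (2009), 992--1015.
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.
\bibitem{CF} C. Cazacu and I. Fidel. Weighted Hardy--Rellich type inequalities: improved best constants and symmetry breaking. arXiv:2406.15792.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao. Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$. \emph{Comm. Pure Appl. Math.} 57 (2004), 987--1014.
\bibitem{FN} E. Feireisl and A. Novotn\'y. Weak-strong uniqueness property for the full Navier--Stokes--Fourier system. \emph{Arch. Ration. Mech. Anal.} 204 (2012), 683--706.
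\bibitem{FNS} E. Feireisl, A. Novotn\'y and Y. Sun. A regularity criterion for the weak solutions to the Navier--Stokes--Fourier system. arXiv:1209.3393.
\bibitem{FK} H. Fujita and T. Kato. On the Navier--Stokes initial value problem. I. \emph{Arch. Ration. Mech. Anal.} 16 (1964), 269--315.
\bibitem{GSW} B. Gess, M. Sauerbrey and Z. Wu. The incompressible Navier--Stokes--Fourier system with thermal noise. arXiv:2603.26307.
\bibitem{GST} U. Gianazza, G. Savar\'e and G. Toscani. The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation. \emph{Arch. Ration. Mech. Anal.} 194 (2009), 133--220.
\bibitem{JM} A. J\"ungel and D. Matthes. The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions. \emph{SIAM J. Math. Anal.} 39 (2008), 1996--2015.
\bibitem{Kru} S. N. Kruzhkov. First order quasilinear equations in several independent variables. \emph{Math. USSR-Sb.} 10 (1970), 217--243.
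\bibitem{Lad} O. A. Ladyzhenskaya. Uniqueness and smoothness of generalized solutions of Navier--Stokes equations. \emph{Zap. Nauchn. Sem. LOMI} 5 (1967), 169--185.
\bibitem{Lions} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol. 1}. Oxford University Press, 1996.
\bibitem{LR} W. Liu and M. R\"ockner. \emph{Stochastic Partial Differential Equations: An Introduction}. Springer, 2015.
\bibitem{PS} M. Pierre and D. Schmitt. Blowup in reaction-diffusion systems with dissipation of mass. \emph{SIAM J. Math. Anal.} 28 (1997), 259--269.
\bibitem{PV} F. Planchon and L. Vega. Bilinear virial identities and applications. arXiv:0712.4076.
\bibitem{Prodi} G. Prodi. Un teorema di unicit\`a per le equazioni di Navier--Stokes. \emph{Ann. Mat. Pura Appl.} 48 (1959), 173--182.
\bibitem{Serrin} J. Serrin. On the interior regularity of weak solutions of the Navier--Stokes equations. \emph{Arch. Ration. Mech. Anal.} 9 (1962), 187--195.
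\bibitem{Tar} L. Tartar. Interpolation non lin\'eaire et r\'egularit\'e. \emph{J. Funct. Anal.} 9 (1972), 469--489.
\end{thebibliography}
\end{document}
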